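\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\x}{{\bf x}}
\newcommand{\Enn}{\mathbb{N}}

\title{A Short Proof that Subword Complexity is $k$-Synchronized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Go\v{c}, Schaeffer, and Shallit proved that every $k$-automatic sequence has
$k$-synchronized subword complexity. Their proof rests on Cassaigne's theorem
that a linearly bounded complexity function has bounded first differences.
We give a proof that takes nothing from combinatorics on words for granted.
Its main step is a pigeonhole argument: a word of length at most $Mh$ has at
most $M^2$ right special factors of each length $n \geq 3h$. Cassaigne's
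theorem itself, and the synchronization of the numbers of powers and of
primitive factors, follow with little extra work.
\end{abstract}

\section{Introduction}

Fix an integer $k \geq 2$, and write $(n)_k$ for the base-$k$ expansion of $n$,
most significant digit first. A tuple of natural numbers is encoded by padding
the expansions of its entries on the left to a common length and reading them
in parallel. Following Carpi and Maggi \cite{CM}, a function
$f : \Enn \to \Enn$ is \emph{$k$-synchronized} if a finite automaton accepts
exactly the encodings of the pairs $(n, f(n))$.

Words are over a finite alphabet and are indexed from $0$. We abbreviate
$w[i]w[i+1]\cdots w[j]$ to $w[i..j]$. An infinite word $\x$ is
\emph{$k$-automatic} if there is a deterministic finite automaton such that
$\x[n]$ depends only on the state reached after reading $(n)_k$. The
\emph{subword complexity} $\rho_\x(n)$ is the size of the set of length-$n$
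factors of $\x$.

Go\v{c}, Schaeffer, and Shallit \cite{GSS} showed that $\rho_\x$ is
$k$-synchronized whenever $\x$ is $k$-automatic. The purpose of this paper is
to give a simpler proof of their result (Theorem~\ref{main} below), for all
$k$-automatic sequences and including the effective construction of the
automaton. The proof quotes a single fact, the standard translation of formulas
into automata, which is also used in \cite{GSS}.

\begin{theorem}[B\"uchi--Bruy\`ere; see \cite{BHMV,CRS}]\label{logic}
Let $\x$ be $k$-automatic. Consider a first-order formula over $\Enn$ built
from constants, addition, comparisons, and tests of the form $\x[i] = \x[j]$.
The encodings of the tuples satisfying it are accepted by a finite automaton,
which can be computed from the formula and an automaton for $\x$.
\end{theorem}

\section{Subword complexity}

Let $E_\x(n)$ be the set of positions $i$ at which the factor $\x[i..i+n-1]$
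occurs for the first time. These \emph{novel} occurrences were used by
Charlier, Rampersad, and Shallit \cite{CRS} to count factors. We have
$\rho_\x(n) = |E_\x(n)|$, and $i \in E_\x(n)$ is expressed by the formula
\[
 \mathrm{Nov}(n,i) \ := \ \forall j < i \ \ \exists t < n \ \
 \x[i+t] \neq \x[j+t].
\]
A \emph{block} of a set of integers is a maximal interval of integers contained
in it. For instance, the Thue--Morse word ${\bf t} = 0110100110010110\cdots$
has
\[
 E_{\bf t}(4) = \{0,1,2,3,4,5\} \cup \{7\} \cup \{9,10,11\},
\]
with three blocks.

The idea of \cite{GSS}, which we keep, is that an automaton can add up the
lengths of the blocks once their number is known to be bounded. The difficulty
lies in this bound. In \cite{GSS} an induction on $n$ reduces it to a bound on
$\rho_\x(n) - \rho_\x(n-1)$. That comes from Cobham's estimate
$\rho_\x(n) = O(n)$ \cite{Cobham} together with Cassaigne's theorem
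\cite{Cas96}, \cite[Th\'eor\`eme 7.2]{Cas97}, which is proved by a delicate
analysis of paths in Rauzy graphs.

We replace both the induction and Cassaigne's theorem by a direct count inside
one finite word. The closest argument we know is that of Pape-Lange \cite{PL},
who counts maximal pairs in compressed strings. Like us, he uses the familiar
fact that nearby occurrences of a word force a short period, and he treats
highly periodic repeats in a separate analysis. The following well-known weak
form of the Fine--Wilf theorem \cite{FW} lets us avoid a periodic case
altogether. Recall that $e \geq 1$ is a \emph{period} of $w$ if
$w[t] = w[t+e]$ whenever both sides are defined.

\begin{lemma}\label{period}
Let $v$ be a word and let $a,b$ be letters. If $va$ has period $e$ and $vb$ has
period $f$, where $e + f \leq |v|$, then $a = b$.
\end{lemma}

\begin{proof}
With $\ell = |v|$, we have $a = v[\ell-e] = v[\ell-e-f] = v[\ell-f] = b$.
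\end{proof}

A factor $u$ of $w$ is \emph{right special} if $ua$ and $ub$ are both factors
of $w$ for some letters $a \neq b$. The next lemma is the heart of the proof.

\begin{lemma}\label{special}
Let $M,h,n$ be positive integers with $n \geq 3h$. A word $w$ of length at most
$Mh$ has at most $M^2$ right special factors of length $n$.
\end{lemma}

\begin{proof}
Split the positions of $w$ into at most $M$ \emph{cells}, each consisting of at
most $h$ consecutive positions. Call a word of length $2h+1$ \emph{rare} if it
has no period $\leq h$. Two occurrences of a rare word cannot end in the same
cell, as their distance would be a period. So a rare word occurs at most $M$
times in $w$.

Let $u$ be a right special factor of length $n$, with extensions $ua \neq ub$.
By Lemma~\ref{period}, applied to the length-$2h$ suffix of $u$, at least one
of the two ends in a rare word; say $ua$ does. Fix occurrences of $ua$ and $ub$,
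ending at positions $p_u$ and $p_u + d_u$ respectively, where $d_u$ may be
negative. Then
\begin{equation}\label{match}
 w[t] = w[t+d_u] \quad \text{for } p_u - n \leq t < p_u,
 \qquad \text{but} \qquad w[p_u] \neq w[p_u + d_u].
\end{equation}
Since $p_u$ determines $u$, it is enough to show that each cell contains at
most $M$ of the positions $p_u$.

Let $p$ be the least such position in some cell, and let $z$ be the rare word
$w[p-2h..p]$. Consider any $p_u > p$ in the same cell. As
$p_u - n \leq p - 2h$, we see from (\ref{match}) that
\begin{itemize}
\item[(a)] another occurrence of $z$ ends at $p + d_u$;
\item[(b)] $p_u$ is the least $t \geq p$ for which $w[t] \neq w[t+d_u]$.
\end{itemize}
By (a) there are at most $M-1$ possible values of $d_u$, and by (b) the value
of $d_u$ determines $p_u$. Counting $p$ as well, we get at most $M$ positions.
\end{proof}

To apply this we pack the factors of $\x$ into a short word, using Cobham's
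argument \cite{Cobham}. Suppose that $\x$ is generated by an automaton with $s$
states, so that at most $s$ letters occur in $\x$. Put
\[
 C = 2k(s^2+1) \qquad \text{and} \qquad B = 1 + s(6C)^2 .
\]

\begin{lemma}\label{pack}
For each $n \geq 1$, some word $w$ of length at most $Cn$ contains every
length-$n$ factor of $\x$. In particular, $\rho_\x(n) \leq Cn$.
\end{lemma}

\begin{proof}
Let $K$ be the power of $k$ with $n \leq K < kn$, and write
$\x = X_0X_1X_2\cdots$ with $|X_r| = K$. For $r \geq 1$, the word $X_r$ depends
only on the state reached on input $(r)_k$. Hence there are at most $s^2+1$
different words $X_rX_{r+1}$ with $r \geq 0$. Each length-$n$ factor of $\x$
lies in one of them, so we take $w$ to be their concatenation.
\end{proof}

\begin{corollary}\label{blocks}
For all $n \geq 0$, the set $E_\x(n)$ has at most $B$ blocks.
\end{corollary}

\begin{proof}
For $n \leq 3$ it has at most $3C \leq B$ elements. Let $n \geq 4$ and
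$h = \lfloor (n-1)/3 \rfloor$, so that $n \leq 6h$. The word $w$ of
Lemma~\ref{pack} has length at most $6Ch$, and each right special factor of
$\x$ of length $n-1$ is right special in $w$. By Lemma~\ref{special} there are
at most $(6C)^2$ of them.

Suppose a block begins at $i > 0$, and write $\x[i..i+n-1] = ua$ with $a$ a
letter. Since $i-1 \notin E_\x(n)$, the word $\x[i-1]\,u$ occurs at a position
before $i-1$, and so $u$ occurs at a position before $i$. Since
$i \in E_\x(n)$, that occurrence of $u$ is followed by a letter other than $a$.
Thus $u$ is right special. There are at most $s(6C)^2$ choices for $ua$, and
$ua$ determines its first occurrence $i$. One more block begins at $0$.
\end{proof}

\begin{theorem}[Go\v{c}--Schaeffer--Shallit]\label{main}
For every $k$-automatic sequence $\x$, the function $\rho_\x$ is
$k$-synchronized. An automaton for its graph can be computed from an automaton
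for $\x$.
\end{theorem}

\begin{proof}
By Corollary~\ref{blocks}, the finite set $E_\x(n)$ is a disjoint union of $B$
intervals $[\alpha_r,\beta_r)$, some possibly empty. Therefore
$m = \rho_\x(n)$ if and only if there exist
$\alpha_1 \leq \beta_1 \leq \alpha_2 \leq \cdots \leq \alpha_B \leq \beta_B$
such that
\[
 \forall i \ \Bigl( \mathrm{Nov}(n,i) \iff
   \bigvee_{r=1}^{B} \alpha_r \leq i < \beta_r \Bigr)
 \qquad \text{and} \qquad
 m + \sum_{r=1}^{B} \alpha_r = \sum_{r=1}^{B} \beta_r .
\]
Since $B$ is an explicit constant, this is a first-order formula that we can
write down, and Theorem~\ref{logic} applies.
\end{proof}

This completes the proof of the main result. The rest of the paper records two
by-products.

\begin{remark}
Lemma~\ref{special} also yields Cassaigne's theorem for arbitrary infinite
words. Suppose that $\x$ has $\sigma$ letters and that $\rho_\x(n) \leq cn$ for
all $n \geq 1$, with $c$ an integer. We pack its factors by a count familiar
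from text compression \cite{KNP}. Write $\x = X_0X_1\cdots$ with $|X_r| = n$.
If $r \geq 1$ and some position of $X_r$ lies in $E_\x(n)$, then all $n$
positions of $X_{r-1}$ lie in $E_\x(3n)$, because an occurrence that contains a
novel occurrence is novel. So there are at most $3c$ such $r$. Concatenating
$X_rX_{r+1}$ for these $r$ and for $r = 0$ gives a word of length at most
$(6c+2)n$ containing every length-$n$ factor of $\x$. As in the proof of
Corollary~\ref{blocks}, for $n \geq 4$ there are then at most $36(6c+2)^2$
right special factors of length $n-1$. Hence
\[
 \rho_\x(n) - \rho_\x(n-1) \leq 36(\sigma-1)(6c+2)^2 .
\]
\end{remark}

\section{Powers and primitive words}

A nonempty word is a \emph{power} if it equals $y^r$ for some word $y$ and some
$r \geq 2$, and is \emph{primitive} if it does not. In \cite{GSS} the novel
occurrences of powers are counted by a separate argument with Lyndon roots.
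We can instead intersect $E_\x(n)$ with the set
\[
 P_\x(n) = \{ i \ : \ \x[i..i+n-1] \text{ is a power} \}.
\]
All we need is a weak version of the gap lemma of \cite{GSS}, which has $n/3$
in place of our $n/6$.

\begin{lemma}\label{gap}
If $i \in P_\x(n)$ and $i+1 \notin P_\x(n)$, then $P_\x(n)$ contains no $j$
with $i < j \leq i + n/6$.
\end{lemma}

\begin{proof}
A cyclic shift of a power is a power, so the letters $a = \x[i]$ and
$b = \x[i+n]$ are different. Suppose such a $j$ exists. The length-$n$ factors
at $i$ and $j$ have periods $e$ and $f$, respectively, that are proper divisors
of $n$. Let $v = \x[j..i+n-1]$. Then $va$ has period $e$, the word $vb$ has
period $f$, and $|v| \geq 5n/6$. If $e = f$, then $a = v[|v|-e] = b$. Otherwise
$e + f \leq n/2 + n/3 \leq |v|$, and $a = b$ by Lemma~\ref{period}. Either way
we have a contradiction.
\end{proof}

\begin{corollary}[Go\v{c}--Schaeffer--Shallit]
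Let $\x$ be $k$-automatic. The number of length-$n$ factors of $\x$ that are
powers, and the number that are primitive, are both $k$-synchronized functions
of $n$.
\end{corollary}

\begin{proof}
Both numbers vanish for $n = 0$, so let $n \geq 1$. The first is
$|E_\x(n) \cap P_\x(n)|$. By Lemma~\ref{gap}, the right endpoints of the blocks
of $P_\x(n)$ are more than $n/6$ apart. A block of $E_\x(n)$ has at most $Cn$
elements, so it contains at most $6C$ of these endpoints. It follows that
$E_\x(n) \cap P_\x(n)$ has at most $(6C+1)B$ blocks.

By a theorem of Lyndon and Sch\"utzenberger \cite{LS}, the powers are exactly
the words of the form $yz = zy$ with $y,z$ nonempty. As in \cite{GSS}, this
makes $i \in P_\x(n)$ a first-order condition: there is a $d$ with $0 < d < n$
such that
\[
 \x[i..i+n-d-1] = \x[i+d..i+n-1] \quad \text{and} \quad
 \x[i+n-d..i+n-1] = \x[i..i+d-1].
\]
Now use the formula in the proof of Theorem~\ref{main}, with this condition
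conjoined to $\mathrm{Nov}(n,i)$ and with $(6C+1)B$ intervals. It defines the
graph of the first function. The second function is $\rho_\x(n)$ minus the
first, so its graph is definable too, and Theorem~\ref{logic} applies to both.
\end{proof}

\end{document}
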